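\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\caA}{\mathcal A}
\newcommand{\caB}{\mathcal B}
\newcommand{\caE}{\mathcal E}
\newcommand{\caH}{\mathcal H}
\newcommand{\caI}{\mathcal I}
\newcommand{\caL}{\mathcal L}
\newcommand{\caP}{\mathcal P}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{An Exact Spectral Flow with Exponential Tails}
\author{Claude}
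\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Along a path of local quantum spin Hamiltonians, a gapped spectral projection is transported by a quasi-local unitary flow. The known general constructions are either exact with sub-exponential tails, or exponentially local but approximate. De Roeck and Sch\"utz asked whether an exact flow can be exponentially local. We show that it can, for every gapped sector and for local as well as extensive perturbations. For sectors of bounded dimension, and for narrow bands of any dimension, the generator decays at every rate below $\frac{2\mu}{\pi}\arctan\sinh\frac{\pi g}{4\mu v}$, where $g$ is the gap and $\mu,v$ are the Lieb--Robinson parameters. A family of Ising chains shows that this rate is optimal for every value of $g/\mu v$. For arbitrary sectors we obtain at least half of it.
\end{abstract}

\maketitle

\section{Introduction}

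Consider a path $H(s)$ of short-range quantum spin Hamiltonians for which a part of the spectrum stays at distance $g>0$ from the rest. Hastings' quasi-adiabatic continuation \cite{H,HW}, called spectral flow in \cite{BMNS}, is a path of unitaries with a quasi-local generator that transports the corresponding spectral projection, $P(s)=U(s)P(0)U(s)^*$. The generator is obtained by integrating the time evolution of $\dot H(s)$ against a filter function. To make the transport exact, one takes the Fourier transform of the filter proportional to $1/\omega$ for $|\omega|\geq g$. Such a filter cannot decay exponentially, and the resulting locality bounds are sub-exponential.

Building on \cite{HMNS}, De Roeck and Sch\"utz \cite{DS1} reached exponential accuracy by giving up unitarity. Their main theorem concerns a sector of dimension $D$ with eigenvectors $\psi_i(s)$ and a perturbation supported in a finite set $K$. It provides operators $L^l_{ij}$, supported within distance $l$ of $K$, such that
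\begin{equation}\label{eq:DS}
 \Bigl\lVert\psi_i(1)-\sum_jL_{ij}^l\psi_j(0)\Bigr\rVert\leq C\e^{-\kappa l}
 \quad\text{for }\kappa<\frac1\xi,\qquad \xi=\frac1\mu+\frac{2v}{g}.
\end{equation}
Here $\mu$ and $v$ are the decay rate and the velocity in the Lieb--Robinson bound. They asked whether the unitary flow itself can be made exponentially local, and later constructed such a flow for weak perturbations of independent spins \cite{DS2}. Wang and Hazzard \cite{WH} improved the rate $1/\xi$ for the change of expectation values. Bachmann, Du, Fraas and Wessel \cite{BDFW} used Gaussian filters to obtain an exponentially local flow for general gapped paths, which transports the sector only approximately. In one dimension, De Roeck, Fraas and Carvalho \cite{DFC} connect every pure gapped ground state to a product state by an exponentially local evolution. To our knowledge the general question has remained open.

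Our main result, Theorem \ref{thm:main}, answers it: every gapped sector is transported exactly by a unitary flow whose generator has exponential tails. To state the rates, put
\begin{equation}\label{eq:theta}
 \theta_*(x):=\int_0^x\frac{\dd y}{\cosh(\pi y/2)}=\frac2\pi\arccos\frac1{\cosh(\pi x/2)}
\end{equation}
and
\begin{equation}\label{eq:rates}
 \theta_0:=\theta_*\Bigl(\frac g{2\mu v}\Bigr),\qquad
 \kappa_\sharp:=\mu\theta_0,\qquad
 \kappa_\flat:=\frac{\mu\theta_0}{2-\theta_0}>\frac{\kappa_\sharp}2 .
\end{equation}
Every rate below $\kappa_\flat$ is attained, with no condition on the dimension, width or position of the sector. Every rate below $\kappa_\sharp$ is attained if the sector consists of a bounded number of narrow bands, which includes the setting of \eqref{eq:DS}. One always has $\kappa_\sharp>1/\xi$. Indeed, $1-\theta_*$ is log-concave with logarithmic derivative $-1$ at the origin, so $\theta_*(x)\geq1-\e^{-x}>x/(1+x)$.

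The construction, given in Section \ref{sec:main}, is nonlinear in the perturbation, and this is how it avoids the obstruction for filters. Filters of increasing width give better and better approximate generators. The difference $A$ of two consecutive ones is not small, but its block between the sector and the complement is. We replace $A$ by an operator of small norm with nearly the same block. To find it, we collect the time translates of $A$ in a single operator on a larger space and discard the large singular values of that operator. Iterating removes the error completely. The scheme is in the spirit of $K$-closedness arguments in interpolation theory \cite{P}, and it handles a loss of regularity as in the Nash--Moser method.

In Section \ref{sec:appl} we derive unitary versions of \eqref{eq:DS} and an exponentially local form of automorphic equivalence. Section \ref{sec:example} shows that $\kappa_\sharp$ cannot be increased, already for $D=2$. At small gap, $\kappa_\sharp\approx g/2v$ is half the rate of \cite{WH}, so exactness costs a factor of two. We do not treat the endpoint $\kappa=\kappa_\sharp$, and for wide sectors of unbounded dimension we locate the optimal rate only between $\kappa_\flat$ and $\kappa_\sharp$.

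\section{Setup}\label{sec:setup}

Let $\Lambda$ be a finite connected graph with distance $d$. Each site carries a finite dimensional Hilbert space, $\caH$ is their tensor product, and $\caA_X$ is the algebra of operators supported in $X\subset\Lambda$. For an integer $l\geq0$ we write $X_l:=\{y:d(y,X)\leq l\}$.

The normalized partial trace $\bbE_X:\caA_\Lambda\to\caA_X$ is the Haar average of $O^*AO$ over the unitaries $O\in\caA_{\Lambda\setminus X}$. Hence $\norm{A-\bbE_XA}\leq\sup_O\norm{[A,O]}$. We measure localization around $X$ by
\begin{equation}
 \norm A_{\kappa,X}:=\max\Bigl\{\norm A,\ \sup_{l\geq0}\e^{\kappa l}\norm{A-\bbE_{X_l}A}\Bigr\}.
\end{equation}
Let $H(s)$, $s\in[0,1]$, be a continuously differentiable path of self-adjoint operators. At fixed $s$ we write $\tau_t(A):=\e^{itH}A\e^{-itH}$ and $\caL(A):=i[H,A]$.

\subsection{Lieb--Robinson Bounds}

Our only locality assumption is that there are $\mu,v>0$ and $c_0\geq1$ such that
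\begin{equation}\label{eq:LR}
 \norm{[\tau_t(A),B]}\leq c_0|X|\,\norm A\norm B\,\e^{-\mu(d(X,Y)-v|t|)}
\end{equation}
for all $s,t$ and all $A\in\caA_X$, $B\in\caA_Y$. For exponentially decaying interactions this holds uniformly in the volume \cite{LR,NS}. In particular, it holds in the setting of \cite{DS1} with the $\mu$ and $v$ of \eqref{eq:DS}.

Put $w:=\mu v$. For fixed $s$ and $X$ we define the norm
\begin{equation}
 \tn A:=\max\Bigl\{\norm A,\ \sup_{t,l,O}\e^{\mu l-w|t|}\norm{[\tau_t(A),O]}\Bigr\},
\end{equation}
where $O$ runs over the unitaries in $\caA_{\Lambda\setminus X_l}$. By \eqref{eq:LR}, $\tn V\leq c_0|X|\norm V$ for $V\in\caA_X$. For every $A$ and $0<\vartheta<1$,
\begin{equation}\label{eq:interp}
 \tn{\tau_t(A)}\leq\e^{w|t|}\tn A,\qquad
 \norm A_{\vartheta\mu,X}\leq2\norm A^{1-\vartheta}\tn A^{\vartheta}.
\end{equation}
The second bound follows from $\norm{[A,O]}\leq\min\{2\norm A,\e^{-\mu l}\tn A\}$.

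\subsection{Gapped Sectors and Their Transport}

We assume that the spectrum of $H(s)$ splits into two parts with
\begin{equation}\label{eq:gap}
 \operatorname{dist}\bigl(\sigma_{\rm in}(s),\sigma_{\rm out}(s)\bigr)\geq g>0,
\end{equation}
and that the spectral projection $P(s)$ of $\sigma_{\rm in}(s)$ is continuous in $s$. It is then locally a Riesz projection with a fixed contour, hence continuously differentiable.

Write $P^\perp:=1-P$, and call $A$ \emph{off-diagonal} if $PAP=P^\perp AP^\perp=0$. The map $\caL$ is invertible on the off-diagonal operators. Differentiating $[H,P]=0$ gives, for every $G$,
\begin{equation}\label{eq:transport}
 \caL\bigl(\dot P-i[G,P]\bigr)=-i\bigl[\caL(G)+\dot H,P\bigr].
\end{equation}
Since $\dot P-i[G,P]$ is off-diagonal, $\dot P=i[G,P]$ holds if and only if $\caL(G)+\dot H$ commutes with $P$.

For a real measure $h$ on $\bbR$ of total mass one with $\int\e^{w|t|}|h|(\dd t)<\infty$, let $\hat h(\omega):=\int\e^{i\omega t}h(\dd t)$ and
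\begin{equation}
 \tau_h(A):=\int h(\dd t)\,\tau_t(A),\qquad
 \caI_h(A):=\int h(\dd t)\int_0^t\dd u\,\tau_u(A).
\end{equation}
These maps preserve self-adjointness. They multiply a matrix element between energies $E$ and $E'$ by $\hat h(\omega)$ and $(\hat h(\omega)-1)/i\omega$ respectively, where $\omega=E-E'$. Thus
\begin{equation}\label{eq:LI}
 \caL\,\caI_h(A)+A=\tau_h(A).
\end{equation}
Moreover,
\begin{equation}\label{eq:Ibounds}
 \norm{\caI_h(A)}\leq\norm A\int|t|\,|h|(\dd t),\qquad
 \tn{\caI_h(A)}\leq\frac{\tn A}{w}\int\e^{w|t|}|h|(\dd t).
\end{equation}

\section{Main Result}\label{sec:main}

\subsection{A Positive Filter}

We will take square roots of our filters, so they must be non-negative. They must also balance growth in time against suppression outside the gap as efficiently as possible. The function $\theta_*$ is the harmonic measure that appears in the conformal mapping argument of \cite{WH}. The next lemma realizes it by probability densities, using a spherical function of hyperbolic three-space.

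\begin{lemma}\label{lem:filter}
Let $W>0$ and $0<\theta<\theta_*(g/W)$. There are numbers $0<\rho<1<M$ with $\rho^{1-\theta}M^\theta<1$, constants $c,C_j>0$, and smooth even probability densities $f_n$, $n\geq0$, all depending only on $g,W,\theta$, such that:
\begin{enumerate}
\item[(i)] $\int|f_n^{(j)}(t)|\,\dd t\leq C_j$ and $\int|f_n^{(j)}(t)|\,\e^{W|t|}\dd t\leq C_jM^n$ for $j\geq0$;
\item[(ii)] $\norm{\caL^j\tau_{f_n}(A)}\leq C_j(n+1)\rho^n\norm A$ for off-diagonal $A$ and $j\geq-1$;
\item[(iii)] $f_n(t)\geq c\,(n+1)^{-1/2}$ for $|t|\leq1/g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $g'<g$ and $W'>W$ with $\theta<\theta_*(g'/W')$, and put $a:=1/\cosh(\pi g'/2W')$. We first show that
\[
 k(y,b):=\bigl(\sinh^2y+a^2\cosh^2b\bigr)^{-1}
\]
is positive definite on $\bbR^2$. With $\eta:=(a^{-2}-1)^{1/2}$, the matrices
\[
 Z(y,b):=\e^{2y}\begin{pmatrix}\e^{2b}&i\eta\\ i\eta&\e^{-2b}\end{pmatrix}
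\]
have positive Hermitian part. For $Z=Z(y,b)$ and $Z'=Z(y',b')$, the identity $\cosh(y+b)\cosh(y-b)=\sinh^2y+\cosh^2b$ and a Gaussian integral give
\[
 \frac{a^2\,k(y-y',b-b')}{4\e^{2(y+y')}}=\frac1{\det(Z+Z'^*)}
 =\frac1{\pi^2}\int_{\bbC^2}\e^{-\langle z,Zz\rangle}\,\overline{\e^{-\langle z,Z'z\rangle}}\,\dd z .
\]
The right side is a Gram kernel, which proves the claim. Since $k$ is integrable, its Fourier transform is non-negative. For every $\nu>0$ the same is therefore true of
\[
 F(b):=\int\e^{2i\nu y}k(y,b)\,\dd y=\int\frac{\e^{i\nu y}\,\dd y}{\cosh y+\cos\phi}
 =\frac{2\pi}{\sinh\pi\nu}\,\frac{\sinh\nu\phi}{\sin\phi},
\]
where $\cos(\phi/2)=a\cosh b$. For $|\im b|<\pi/2$ we can take $|\re\phi|<\pi$. So $F$ is analytic in this strip and decays exponentially in closed substrips. Consequently $\hat f(\omega):=F(\pi\omega/2W')/F(0)$ defines an even probability density $f$, all of whose derivatives are integrable against $\e^{W|t|}$.

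At $\omega=0$ we have $\phi=\phi_0:=\pi\theta_*(g'/W')$. At $\omega=iW$ we have $\phi=\phi_1$ for some $\phi_1\in(\phi_0,\pi)$. For real $|\omega|\geq g'$, $\phi$ is imaginary and $|\sinh\nu\phi/\sin\phi|\leq\nu$. Thus
\[
 \sup_{|\omega|\geq g'}|\hat f(\omega)|\leq\rho_0:=\frac{\nu\sin\phi_0}{\sinh\nu\phi_0},\qquad
 M_0:=\hat f(iW)=\frac{\sinh\nu\phi_1\,\sin\phi_0}{\sinh\nu\phi_0\,\sin\phi_1}>1 .
\]
As $\nu\to\infty$, $\nu^{-1}\log(\rho_0^{1-\theta}M_0^\theta)\to\theta\phi_1-\phi_0<0$. Fix $\nu$ with $\rho_0^{1-\theta}M_0^\theta<1$, and set $\rho:=\rho_0^2$ and $M:=M_0^2$. Let $f_n$ be the $N$-fold convolution power of $f$, where $N=2(n+n_0)$ and $n_0\geq1$ is chosen below.

For (i), put all derivatives on one factor and use $\int f^{*r}\e^{W|t|}\dd t\leq2M_0^r$.

For (ii), let $\zeta$ be smooth, zero for $|\omega|\leq g'$ and one for $|\omega|\geq g$. On off-diagonal operators, $\caL^j\tau_{f_n}$ equals $\int u(t)\tau_t\,\dd t$ with $\hat u=(i\omega)^j\zeta\hat f^N$. Moreover $\norm u_1\leq C(\norm{\hat u}_2+\norm{\hat u'}_2)\leq C_jN\rho_0^N$.

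For (iii), note that $\hat f^N\geq0$. Fourier inversion gives, for $|t|\leq1/g$,
\[
 2\pi f_n(t)\geq\frac12\int_{|\omega|\leq g}\hat f^N-\int_{|\omega|>g}\hat f^N\geq c'N^{-1/2}-C\rho_0^N,
\]
where we used $\hat f(\omega)\geq1-C\omega^2$. It suffices to take $n_0$ large.
\end{proof}

\subsection{Cutting Off Large Singular Values}\label{sec:cutoff}

Fix a smooth even function $\chi:\bbR\to[0,1]$ that equals one on $[-2,2]$ and vanishes outside $[-3,3]$. For $\lambda>0$ and a bounded operator $a$ between Hilbert spaces, let
\[
 Q(a):=\chi(|a|/\lambda),\qquad\Theta(a):=a\,Q(a).
\]
Then $\norm{Q(a)}\leq1$ and $\norm{\Theta(a)}\leq3\lambda$.

\begin{lemma}\label{lem:cutoff}
With a universal constant $C$,
\begin{equation}\label{eq:Lip}
 \norm{\Theta(a)-\Theta(a')}+\lambda\norm{Q(a)-Q(a')}\leq C\norm{a-a'}.
\end{equation}
If $\norm x\leq\lambda$, then also
\begin{equation}\label{eq:orth}
 \norm{\Theta(a+x)-\Theta(a)-x}\leq\frac C\lambda\bigl(\norm{a^*x}+\norm{xa^*}\bigr).
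\end{equation}
\end{lemma}

\begin{proof}
For the self-adjoint operator $\tilde a:=\left(\begin{smallmatrix}0&a^*\\a&0\end{smallmatrix}\right)$, the operators $Q(a)$ and $\Theta(a)$ are corners of $\chi(\tilde a/\lambda)$ and $\tilde a\chi(\tilde a/\lambda)$. So \eqref{eq:Lip} follows in the usual way from Fourier inversion and $\norm{\e^{it\tilde a}-\e^{it\tilde a'}}\leq|t|\norm{a-a'}$.

Let $p$ and $p'$ be the spectral projections of $|a|$ and $|a^*|$ for $[0,\lambda]$, so that $ap=p'a$. Then $x':=p'xp$ satisfies
\[
 \norm{x-x'}\leq\norm{(1-p')x}+\norm{x(1-p)}\leq\lambda^{-1}\bigl(\norm{a^*x}+\norm{xa^*}\bigr).
\]
The operator $a+x'$ is the direct sum of $p'(a+x)p$, whose norm is at most $2\lambda$, and $(1-p')a(1-p)$. Hence $\Theta(a+x')=\Theta(a)+x'$, and \eqref{eq:orth} follows from \eqref{eq:Lip}.
\end{proof}

Until Theorem \ref{thm:main} we fix $s$, a set $X$ and a rate $\kappa=\vartheta\mu>0$. We treat two cases side by side:
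\[
\begin{array}{lllll}
 \text{(a)}&\kappa<\kappa_\flat,\quad&\vartheta=\theta/(2-\theta),\quad&m:=M,\quad&\Pi(A):=P^\perp AP;\\[3pt]
 \text{(b)}&\kappa<\kappa_\sharp,&\vartheta=\theta,&m:=M^{1/2},\quad&\Pi(A):=AP.
\end{array}
\]
In each case the second entry defines a number $\theta<\theta_0$, and $\rho,M,f_n$ come from Lemma \ref{lem:filter} with this $\theta$ and $W=2w$. In both cases
\begin{equation}\label{eq:q}
 q:=\rho^{(1-\vartheta)/2}m^{\vartheta}<1 .
\end{equation}
The map $\Pi$ commutes with $\tau_t$. Unless stated otherwise, constants depend only on $g,\mu,v,\kappa$. We define
\begin{equation}
 \Xi(A):=\norm A^{1-\vartheta}\tn A^\vartheta,\qquad
 \Xi'(A):=\bigl(\norm A\,\norm{\Pi(A)}\bigr)^{(1-\vartheta)/2}\tn A^\vartheta .
\end{equation}
Note that $\norm{\Pi(A)}\leq\Xi'(A)\leq\Xi(A)$. By \eqref{eq:interp}, $\Xi$ controls the localization of $A$. Filters will only make $\Xi'$ small, so our task is to pass from $\Xi'$ to $\Xi$.

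This costs some smoothing in time. Let $u_\delta$ be the uniform density on $[-\delta,\delta]$. Put $S_\delta:=\tau_{u_\delta*u_\delta}$ in case (a) and $S_\delta:=\tau_{u_\delta}$ in case (b).

\begin{proposition}\label{prop:step}
Let $A$ be self-adjoint and $0<\delta\leq1/g$. There are self-adjoint operators $A_n$, $n\geq0$, with $\Pi(S_\delta A)=\sum_n\Pi(A_n)$ and
\[
 \Xi(A_n)\leq K_nm^n\,\Xi'(A),\qquad\Xi'(A_n)\leq K_nq^n\,\Xi'(A),
\]
where $K_n:=C\delta^{-1}(n+1)^2$.
\end{proposition}

\begin{proof}
We may assume $\Pi(A)\neq0$. We use the cutoff at
\[
 \lambda:=\bigl(\norm A\,\norm{\Pi(A)}\bigr)^{1/2},\qquad\text{so that}\quad\norm{\Pi(A)}\leq\lambda\leq\norm A .
\]
It suffices to find self-adjoint $B_n$ with
\begin{equation}\label{eq:Bn}
 \norm{B_n}\leq K_n\lambda,\qquad
 \norm{\Pi(B_n-S_\delta A)}\leq K_n\rho^n\lambda,\qquad
 \tn{B_n}\leq K_nm^n\tn A .
\end{equation}
Indeed, put $A_0:=B_0$ and $A_n:=B_n-B_{n-1}$. After enlarging $C$, the three right sides of \eqref{eq:Bn} bound $\norm{A_n}$, $\norm{\Pi(A_n)}$ and $\tn{A_n}$, and the claim follows.

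Fix $n$, and define $R:L^2(\bbR;\caH)\to\caH$ by $R\Psi:=\int u_\delta(t)f_n(t)^{-1/2}\Psi(t)\,\dd t$. By Lemma \ref{lem:filter}(iii), both $\norm R$ and $\norm R^2$ are at most $C\delta^{-1}(n+1)^{1/2}$.

\emph{Case (a).} Let $\caE(A)$ be the integral operator on $L^2(\bbR;\caH)$ with kernel
\[
 \sqrt{f_n(t)f_n(t')}\;\tau_{t+t'}(A).
\]
The norm of an integral operator is at most the $L^2(\bbR^2)$-norm of the pointwise norm of its kernel. In particular $\norm{\caE(A)}\leq\norm A$. The operator $a:=\caE(A)$ is self-adjoint and $RaR^*=S_\delta A$. We set
\[
 B_n:=R\,\Theta(a)R^*,
\]
which satisfies the first bound in \eqref{eq:Bn}.

Split $A=A_{\rm d}+A_{\rm o}$ into a part commuting with $P$ and an off-diagonal part, and let $a=a_0+x$ be the corresponding splitting of $a$. Then $\norm x\leq\norm{A_{\rm o}}=\norm{\Pi(A)}\leq\lambda$. The product $a_0x=(xa_0)^*$ has the kernel
\[
 \sqrt{f_n(t)f_n(t')}\;\tau_{f_n}\bigl(\tau_t(A_{\rm d})\tau_{t'}(A_{\rm o})\bigr).
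\]
The argument of $\tau_{f_n}$ is off-diagonal and has norm at most $\lambda^2$. By Lemma \ref{lem:filter}(ii) and \eqref{eq:orth},
\begin{equation}\label{eq:key}
 \norm{\Theta(a)-\Theta(a_0)-x}\leq C(n+1)\rho^n\lambda .
\end{equation}
Both $a_0$ and $\Theta(a_0)$ commute with the pointwise action of $P$. Hence
\[
 \Pi(B_n-S_\delta A)=P^\perp R\bigl(\Theta(a)-\Theta(a_0)-x\bigr)R^*P,
\]
which gives the second bound.

\emph{Case (b).} Here one time variable is enough. Define $a:\caH\to L^2(\bbR;\caH)$ by $(a\psi)(t):=\sqrt{f_n(t)}\,\tau_t(A)\psi$, so that $Ra=S_\delta A$. We set
\[
 B_n:=R\Theta(a)+\bigl(R\Theta(a)\bigr)^*-Q(a)R\Theta(a).
\]
This satisfies the first bound. It is self-adjoint, because
\begin{equation}\label{eq:sandwich}
 S_\delta A-B_n=(1-Q(a))\,(S_\delta A)\,(1-Q(a))=(1-Q(a))\,R\,(a-\Theta(a)).
\end{equation}
Let $a_0:=aP^\perp$ and $x:=aP$. Then $\norm x\leq\lambda$, $xa_0^*=0$ and $a_0^*x=\tau_{f_n}(P^\perp A^2P)$, where $\norm{P^\perp A^2P}\leq\lambda^2$. So \eqref{eq:key} holds again. Since $\Theta(a_0)P=0$, it bounds $\norm{(a-\Theta(a))P}$. The second bound now follows from \eqref{eq:sandwich}.

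\emph{Locality.} Let $O\in\caA_{\Lambda\setminus X_l}$ be unitary, let $u\in\bbR$, and put $O_u:=\tau_{-u}(O)$. We let $O_u$ also act pointwise on $L^2(\bbR;\caH)$, so that $RO_u=O_uR$. In both cases $O_u^*B_nO_u$ is given by the formula for $B_n$ with $a$ replaced by $a':=O_u^*aO_u$. We have
\[
 \norm{O_u^*\tau_t(A)O_u-\tau_t(A)}\leq\e^{w|t|}\,\e^{w|u|-\mu l}\tn A .
\]
In estimating $a'-a$, each time variable therefore contributes a factor $(\int f_n\e^{2w|t|}\dd t)^{1/2}\leq CM^{n/2}$. Thus $\norm{a'-a}\leq Cm^n\e^{w|u|-\mu l}\tn A$. By \eqref{eq:Lip} and $\norm{\Theta(\cdot)}\leq3\lambda$,
\[
 \norm{[\tau_u(B_n),O]}=\norm{O_u^*B_nO_u-B_n}\leq C\bigl(\norm R+\norm R^2\bigr)\norm{a'-a}.
\]
Together with $\lambda\leq\tn A$, this proves the third bound.
\end{proof}

\subsection{Iterating the Cutoff}

The terms with small $n$ in Proposition \ref{prop:step} are well localized. The remaining ones have small $\Xi'$ and can be decomposed again.

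\begin{proposition}\label{prop:lift}
There is a probability measure $\varphi$ on $[-4/g,4/g]$ with the following property. For every self-adjoint $A$ there is a self-adjoint $B$ with
\[
 \Pi(B)=\Pi(\tau_\varphi A),\qquad\norm B_{\kappa,X}\leq C\,\Xi'(A).
\]
\end{proposition}

\begin{proof}
Let $\delta_k:=1/(gk^2)$ for $k\geq1$. The infinite product $T_k:=\prod_{j\geq k}S_{\delta_j}$ equals $\tau_{\varphi_k}$, where $\varphi_k$ is the law of a convergent sum of independent uniform variables and is supported in $[-4/g,4/g]$. We take $\varphi:=\varphi_1$. We have $T_k=T_{k+1}S_{\delta_k}$, and \eqref{eq:interp} gives $\norm{T_kA'}_{\kappa,X}\leq C\,\Xi(A')$ for all $k$ and $A'$.

For $\delta=\delta_k$ we have $K_n=Ck^2(n+1)^2$. So we can choose $n_k\leq C\log(k+1)$ such that, for some exponent $c$,
\[
 \sum_{n\geq n_k}K_nq^n\leq\frac12,\qquad\sum_{n<n_k}K_nm^n\leq Ck^c .
\]
Proposition \ref{prop:step} then gives, for every self-adjoint $A'$,
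\[
 \Pi(T_kA')=\Pi(B')+\sum_{n\geq n_k}\Pi(T_{k+1}A'_n),\qquad B':=\sum_{n<n_k}T_{k+1}A'_n,
\]
with $\norm{B'}_{\kappa,X}\leq Ck^c\,\Xi'(A')$ and $\sum_{n\geq n_k}\Xi'(A'_n)\leq\frac12\Xi'(A')$.

Apply this to $A$ with $k=1$, then to each remaining term with $k=2$, and so on. After $k$ steps,
\[
 \Pi(T_1A)=\Pi\bigl(B^{(1)}+\dots+B^{(k)}\bigr)+\sum_{A'}\Pi(T_{k+1}A'),
\]
where $\norm{B^{(j)}}_{\kappa,X}\leq Cj^c2^{-j}\Xi'(A)$ and the countably many $A'$ satisfy $\sum\Xi'(A')\leq2^{-k}\Xi'(A)$. The last term therefore has norm at most $2^{-k}\Xi'(A)$, and $B:=\sum_jB^{(j)}$ has the required properties.
\end{proof}

\subsection{Construction of the Flow}

In case (b) the map $\Pi$ also sees the block $PAP$. Controlling this block is the only place where the structure of the sector enters.

\begin{proposition}\label{prop:solve}
In case (a), for every self-adjoint $V$ there is a self-adjoint $G$ with
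\begin{equation}\label{eq:solve}
 [\caL(G)+V,P]=0,\qquad\norm G_{\kappa,X}\leq C\,\tn V .
\end{equation}
In case (b), for every $D\geq1$ there are $L_0,C>0$, depending only on $g,\mu,v,\kappa,D$, such that the same holds whenever $\sigma_{\rm in}$ is covered by $D$ intervals of length $L_0$.
\end{proposition}

\begin{proof}
We will construct real measures $h_n$ of mass one, with $h_0$ the point mass at zero, such that the operators $A_n:=\caI_{h_{n+1}}(V)-\caI_{h_n}(V)$ satisfy
\begin{equation}\label{eq:goal}
 \sum_n\Xi'(A_n)\leq C\tn V,\qquad\text{and}\qquad\tau_{h_n}(P^\perp VP)\to0 .
\end{equation}
This suffices. Let $B_n$ be the operator that Proposition \ref{prop:lift} assigns to $A_n$, and put
\[
 G:=\caI_\varphi(V)+\sum_nB_n .
\]
The bound in \eqref{eq:solve} follows from \eqref{eq:interp}, \eqref{eq:Ibounds} and \eqref{eq:goal}. In both cases $P^\perp B_nP=P^\perp\tau_\varphi(A_n)P$. The sum of these blocks telescopes, and \eqref{eq:LI} gives
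\[
 P^\perp(\caL(G)+V)P=\lim_n\tau_\varphi\tau_{h_n}(P^\perp VP)=0 .
\]
By self-adjointness, $\caL(G)+V$ commutes with $P$.

\emph{A single filter.} In case (a) let $r:=1$. In case (b) write $P$ as a sum of at most $D$ orthogonal spectral projections $P_i$, with $\norm{(H-E_i)P_i}\leq L_0$ for suitable real $E_i$. Put $\omega_{ij}:=E_i-E_j$ and, for a number $\gamma>0$ to be chosen at the end,
\[
 r(\omega):=\prod_{(i,j):\,|\omega_{ij}|\geq\gamma}\Bigl(1-\frac{\omega}{\omega_{ij}}\Bigr).
\]
This is an even real polynomial with $r(0)=1$. Its degree and coefficients are bounded in terms of $D$ and $\gamma$, on which constants may now depend.

Define $h$ by $\hat h:=r\hat f_N$. It is a real combination of derivatives of $f_N$. By Lemma \ref{lem:filter} and the Cauchy--Schwarz inequality, there is $b\geq1$ independent of $N$ such that
\[
 \int|h|\leq b,\qquad\int|h|\,\e^{w|t|}\leq m_1:=bm^N,
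\]
and such that $\tau_h$ has norm at most $\rho_1:=b(N+1)\rho^N$ on off-diagonal operators. By \eqref{eq:q} we can fix $N$ with
\begin{equation}\label{eq:quarter}
 (b\rho_1)^{(1-\vartheta)/2}m_1^\vartheta\leq\tfrac14 .
\end{equation}
In particular $\rho_1\leq\frac12$.

\emph{The sequence.} Choose $\epsilon\in(0,1)$ so small that
\[
 \sum_{j\leq\epsilon n}\binom nj\Bigl(\frac{1+m_1}{\rho_1}\Bigr)^j\leq2^n\qquad\text{for all }n\geq0 .
\]
Consider the polynomials
\[
 p_n(z):=\sum_{j\leq\epsilon n}\binom nj(1-z)^jz^{n-j},\qquad
 s_n(z):=\sum_{j>\epsilon n}\binom nj(1-z)^{j-1}z^{n-j},
\]
which satisfy $p_n(z)-1=(z-1)s_n(z)$. Define $h_n$ by $\hat h_n:=p_n(\hat h)$. Comparing multipliers shows that $\caI_{h_n}=s_n(\tau_h)\caI_h$. By the choice of $\epsilon$,
\[
 \int|t|\,|h_n|\leq Cn(2b)^n,\qquad\int\e^{w|t|}|h_n|\leq(2m_1)^n .
\]
Hence \eqref{eq:Ibounds} gives
\begin{equation}\label{eq:An}
 \norm{A_n}\leq C(n+1)(2b)^n\norm V,\qquad\tn{A_n}\leq C(2m_1)^n\tn V .
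\end{equation}
On any invariant space of operators where $\norm{\tau_h}\leq\rho_1$, we have $\norm{p_n(\tau_h)}\leq(2\rho_1)^n$ and $\norm{(1-\tau_h)^{-1}}\leq2$. On such a space, therefore,
\begin{equation}\label{eq:sn}
 \norm{s_{n+1}(\tau_h)-s_n(\tau_h)}\leq C(2\rho_1)^n .
\end{equation}
This applies to the off-diagonal operators. It proves the second part of \eqref{eq:goal} and, in case (a),
\begin{equation}\label{eq:PiAn}
 \norm{\Pi(A_n)}\leq C(2\rho_1)^n\norm V .
\end{equation}
Together, \eqref{eq:quarter}, \eqref{eq:An} and \eqref{eq:PiAn} give $\Xi'(A_n)\leq C(n+1)2^{-n}\tn V$, which completes \eqref{eq:goal}.

\emph{The blocks inside the sector.} To obtain \eqref{eq:PiAn} in case (b), we must prove \eqref{eq:sn} on each space $P_i\caA_\Lambda P_j$. There $\norm{\tau_t-\e^{it\omega_{ij}}}\leq2L_0|t|$. Choose $\gamma'\in(0,\gamma)$, depending only on $\gamma$ and the fixed parameters, such that $\eta:=3\gamma'm_1/w$ satisfies $\eta\leq\rho_1$ and $b\eta^\epsilon\leq\rho_1$. Suppose that
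\begin{equation}\label{eq:sep}
 L_0\leq\gamma'\quad\text{and no }|\omega_{ij}|\text{ lies in }(\gamma',\gamma).
\end{equation}
We use $\int|t||h|\leq m_1/w$. If $|\omega_{ij}|\geq\gamma$, then $\hat h(\omega_{ij})=0$, so $\norm{\tau_h}\leq\eta\leq\rho_1$ on the block. If $|\omega_{ij}|\leq\gamma'$, then $\norm{1-\tau_h}\leq\eta$ on the block, so
\[
 \norm{s_n(\tau_h)}\leq\eta^{-1}(2b\eta^\epsilon)^n\leq\eta^{-1}(2\rho_1)^n .
\]
Either way \eqref{eq:sn} holds.

It remains to arrange \eqref{eq:sep}. Let $\gamma_0:=g$, let $\gamma_{k+1}$ be the number $\gamma'$ belonging to $\gamma=\gamma_k$, and put $L_0:=\gamma_{D^2+1}$. One of the $D^2+1$ disjoint intervals $(\gamma_{k+1},\gamma_k)$, $0\leq k\leq D^2$, contains no $|\omega_{ij}|$, and we take $\gamma:=\gamma_k$. Since $\gamma$ comes from a fixed finite list, the constants are uniform.
\end{proof}

We can now state the main result. Write $\dot H(s)=\sum_XV_X(s)$ with self-adjoint $V_X(s)\in\caA_X$ that are continuous in $s$, and put $\bar V_X:=\sup_s\norm{V_X(s)}$.

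\begin{theorem}\label{thm:main}
Let $H(s)$ and $P(s)$ be as in Section \ref{sec:setup}, satisfying \eqref{eq:LR} and \eqref{eq:gap}, and let $\kappa_\flat,\kappa_\sharp$ be given by \eqref{eq:rates}.
\begin{enumerate}
\item[(a)] For every $0<\kappa<\kappa_\flat$ there are self-adjoint operators $G_X(s)$, continuous in $s$, with
\begin{equation}\label{eq:mainbound}
 \norm{G_X(s)}_{\kappa,X}\leq Cc_0\,|X|\,\bar V_X,
\end{equation}
such that the unitary solution of $\dot U=i\sum_XG_XU$, $U(0)=1$, satisfies
\[
 P(s)=U(s)P(0)U(s)^*\qquad\text{for all }s\in[0,1].
\]
The constant $C$ depends only on $g,\mu,v,\kappa$.
\item[(b)] For every $0<\kappa<\kappa_\sharp$ and $D\geq1$ there are $L_0,C>0$, depending only on $g,\mu,v,\kappa,D$, such that the same holds if each $\sigma_{\rm in}(s)$ is covered by $D$ intervals of length $L_0$. In particular, this applies whenever $P(s)$ has rank at most $D$.
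\end{enumerate}
\end{theorem}

\begin{proof}
Fix $X$ with $\bar V_X>0$. For each $s_0$, Proposition \ref{prop:solve} gives a solution $G^{s_0}$ of $[\caL(G)+V_X,P]=0$ at $s=s_0$ that obeys \eqref{eq:mainbound}. We need a continuous choice.

Let $F(s)$ be the unique off-diagonal solution at $s$. It is self-adjoint and continuous in $s$. The operator
\[
 F(s)+P(s)G^{s_0}P(s)+P^\perp(s)G^{s_0}P^\perp(s)
\]
is a solution for every $s$, is continuous, and equals $G^{s_0}$ at $s_0$. Since $\caA_\Lambda$ is finite dimensional, it obeys \eqref{eq:mainbound} with a doubled constant in a neighbourhood of $s_0$. Both the equation and the bound are preserved by convex combinations. A partition of unity on $[0,1]$ therefore yields $G_X(s)$. The neighbourhoods may depend on the volume, but the bound does not.

By \eqref{eq:transport}, $G:=\sum_XG_X$ satisfies $\dot P=i[G,P]$. Hence $U^*PU$ is constant.
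\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Local Perturbations}

Suppose that $\dot H(s)\in\caA_K$ and $\norm{\dot H(s)}\leq C_W$, as in \cite{DS1}. Part (i) below localizes the exact flow. Part (ii) shows that a better rate is available if one only asks for a separate approximation at each length. It uses the approximate flows of \cite{HW,BDFW} with the filter of Lemma \ref{lem:filter} in place of a Gaussian, and reaches in operator norm the rate that \cite{WH} found for expectation values.

\begin{proposition}\label{prop:local}
\textup{(i)} In either case of Theorem \ref{thm:main}, there are unitaries $U_l(s)\in\caA_{K_l}$ with
\[
 \norm{U(s)-U_l(s)}\leq Cc_0|K|\,C_W\,\e^{-\kappa l}.
\]
\textup{(ii)} For every gapped sector and every $0<\kappa<\mu\theta_*(g/\mu v)$, there are unitaries $\tilde U_l(s)\in\caA_{K_l}$ with
\[
 \norm{P(s)-\tilde U_l(s)P(0)\tilde U_l(s)^*}\leq Cc_0|K|\,C_W\,\e^{-\kappa l},
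\]
where $C$ depends only on $g,\mu,v,\kappa$.
\end{proposition}

\begin{proof}
For (i), let $U_l$ be generated by $\bbE_{K_l}G_K$ and use Duhamel's formula.

For (ii), apply Lemma \ref{lem:filter} with $W=w$ and $\theta=\kappa/\mu$. Put $G_n:=\caI_{f_n}(\dot H)$, and let $\tilde U_l$ be generated by $\bbE_{K_l}G_n$. By \eqref{eq:transport} and \eqref{eq:LI}, $\dot P-i[G_n,P]=-i\caL^{-1}\tau_{f_n}([\dot H,P])$. Lemma \ref{lem:filter} and \eqref{eq:Ibounds} then give
\[
 \Bigl\lVert\frac{\dd}{\dd s}\bigl(\tilde U_l^*P\tilde U_l\bigr)\Bigr\rVert
 \leq Cc_0|K|\,C_W\bigl((n+1)\rho^n+M^n\e^{-\mu l}\bigr).
\]
Take $n:=\lfloor(1-\theta)\mu l/\log M\rfloor$. Since $\rho<M^{-\theta/(1-\theta)}$, both terms in the bracket are at most $C\e^{-\kappa l}$.
\end{proof}

Either part strengthens \eqref{eq:DS}. With (i), one can take $L^l_{ij}=c_{ij}U_l(1)$, where $c_{ij}=\langle U(1)\psi_j(0),\psi_i(1)\rangle$ is a unitary matrix independent of $l$. With (ii), the same formulas with $\tilde U_l$ in place of both $U_l$ and $U$ give a larger rate and a constant independent of $D$.

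\subsection{Perturbations in the Whole Volume}

For extensive perturbations, Theorem \ref{thm:main} turns the finite-volume automorphic equivalence of \cite{BMNS} into an exponentially local one. Assume that balls of radius $l$ contain at most $c_1(1+l)^\nu$ sites, and that for some $b_0>0$
\[
 \sup_x\sum_{X\ni x}\bar V_X\,\e^{b_0\diam X}\leq J .
\]

\begin{proposition}
In either case of Theorem \ref{thm:main}, the flow $U(s)$ is generated by an interaction $\Psi(Z,s)\in\caA_Z$, continuous in $s$, such that for every $0<b<\min\{b_0,\kappa/2\}$
\[
 \sup_{s,x}\sum_{Z\ni x}\norm{\Psi(Z,s)}\,\e^{b\diam Z}\leq CJ,
\]
with $C$ independent of the volume.
\end{proposition}

\begin{proof}
Let $\Psi(Z,s)$ be the sum of $(\bbE_{X_l}-\bbE_{X_{l-1}})G_X(s)$ over all pairs $(X,l)$ with $X_l=Z$, where $\bbE_{X_{-1}}:=0$. Each term has norm at most $C|X|\bar V_X\e^{-\kappa l}$. We have $\diam X_l\leq\diam X+2l$, and $x\in X_l$ only if $X$ meets the ball of radius $l$ around $x$. The sum to be estimated is thus at most
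\[
 C\sum_{l\geq0}(1+l)^\nu\e^{-(\kappa-2b)l}\ \sup_y\sum_{X\ni y}|X|\,\bar V_X\,\e^{b\diam X}.
\]
This is at most $CJ$, since $|X|\leq c_1(1+\diam X)^\nu$.
\end{proof}

The Lieb--Robinson bound for time-dependent interactions \cite{NSY}, stated for this interaction norm in \cite[Section 2]{BDFW}, now applies to the flow itself. For $b'<b$, $A\in\caA_X$ and $B\in\caA_Y$ it gives, uniformly in the volume,
\[
 \norm{[U(s)^*AU(s),B]}\leq C|X|\,\norm A\norm B\,\e^{-b'd(X,Y)}.
\]

\section{Example Showing that the Rate is Optimal}\label{sec:example}

We use ordered Ising chains on a ring. Their excitations are domain walls, which come in pairs. The gap is the energy of a pair, whereas the decay of an exact generator is limited by the mass of a single wall.

\begin{theorem}\label{thm:sharp}
Let $x>0$ and $\vartheta>\theta_*(x)$. There are $g,\mu,v,c_0,\epsilon>0$ with $g/2\mu v=x$ and a finite-range interaction with the following properties. On a ring of $N$ spins, with $N$ even and large, the path $H(s)=H+s\epsilon\sigma_0^z$ satisfies \eqref{eq:LR} and \eqref{eq:gap}, where $P(s)$ projects onto the two lowest states. For every choice of operators $G_N$ with $\dot P(0)=i[G_N,P(0)]$,
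\[
 \sup_N\norm{G_N}_{\vartheta\mu,\{0\}}=\infty .
\]
\end{theorem}

\begin{proof}
We may assume $\vartheta<1$. We will take $g=2x$ and $v=1/\mu$.

\emph{The dispersion relation.} Choose $x_1>x$ and $w_1<1$ with $\theta_*(x_1/w_1)<\vartheta$. The function
\[
 \Omega_0(z):=\Bigl(\frac{2w_1}{\pi}\arcosh\Bigl(\cosh\frac{\pi x_1}{2w_1}\,\cosh\frac{\pi z}2\Bigr)\Bigr)^2
\]
is even and analytic for $|\im z|<1$. In this strip the argument of $\arcosh$ has positive real part, so $|\im\sqrt{\Omega_0}|<w_1$. Moreover $\Omega_0\geq x_1^2$ on $\bbR$, and $\Omega_0(iy)<0$ for $\theta_*(x_1/w_1)<y<1$.

The function $k\mapsto\Omega_0(2\sin(k/2)/\sinh\mu)$ is even and $2\pi$-periodic. It is analytic near a strip $|\im k|\leq\mu_1$ with $\mu_1>\mu$. Fix $\mu$ so small that it is negative at $k=i\vartheta\mu$. A sufficiently long partial Fourier sum $\Omega$ is an even real trigonometric polynomial such that, for some $w_2<1$,
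\begin{equation}\label{eq:Omega}
 \Omega>x^2\text{ on }\bbR,\qquad|\im\sqrt\Omega|<w_2\text{ for }|\im k|\leq\mu_1,\qquad\Omega(i\vartheta\mu)<0 .
\end{equation}
By the Fej\'er--Riesz theorem, $\Omega(k)=\beta(\e^{ik})\beta(\e^{-ik})$ for a real polynomial $\beta$ with $\beta(0)>0$ and no zeros in the closed unit disc. Write $\alpha(k):=\e^{ik}\beta(\e^{ik})=\sum_{r\geq1}\alpha_r\e^{ikr}$ and $\omega:=\sqrt\Omega$, and set
\[
 H:=-\frac12\sum_{j\in\bbZ_N}\sum_{r\geq1}\alpha_r\,\sigma_j^x\sigma^z_{j+1}\cdots\sigma^z_{j+r-1}\sigma^x_{j+r}.
\]

\emph{The gap.} We use the Jordan--Wigner transformation as in \cite{LSM}. Label the sites by $-N/2<j\leq N/2$, and let $a_j:=(\prod_{i<j}\sigma_i^z)\sigma_j^x$ and $b_j:=(\prod_{i<j}\sigma_i^z)\sigma_j^y$. Then $\sigma_j^z=ib_ja_j$. On the subspace where the parity $\caP:=\prod_j\sigma_j^z$ equals $\pm1$, $H$ coincides with
\[
 H_\pm:=\frac i2\sum_{j,r}\alpha_rb_ja_{j+r},\qquad a_{j+N}:=\mp a_j,\quad b_{j+N}:=\mp b_j .
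\]
For $\e^{ikN}=\mp1$, the sums $a(k):=\sum_j\e^{ikj}a_j$ and $b(k):=\sum_j\e^{ikj}b_j$ satisfy
\begin{equation}\label{eq:eom}
 [H_\pm,a(k)]=i\alpha(k)b(k),\qquad[H_\pm,b(k)]=-i\alpha(-k)a(k).
\end{equation}
Hence $c(k):=\omega(k)a(k)-i\alpha(k)b(k)$ lowers the energy by $\omega(k)$. The operator $H_\pm$ has a unique vacuum, of energy $E_\pm=-\frac12\sum_k\omega(k)$.

This vacuum has parity $\pm1$. For constant $\beta$ this holds because the classical Ising ring has a state of energy $-N\beta(0)/2$ in each parity sector. It persists along the deformation $\beta(tz)$, $0\leq t\leq1$, during which the vacuum stays unique.

So $H$ has the eigenvalues $E_+$ and $E_-$, and all other states carry at least two excitations. Since $\omega$ is smooth and periodic, $E_+-E_-\to0$ as $N\to\infty$. Since $2\min\omega>g$, the gap condition holds along the path for small $\epsilon$ and large $N$.

\emph{The Lieb--Robinson bound.} Let $\gamma_n$ stand for $a_n$ or $b_n$, $n\in\bbZ$, with the species index suppressed. The quadratic dynamics takes $\gamma_m$ to $\sum_{n\in\bbZ}u_t(m,n)\gamma_n$, with the same coefficients in both sectors. At $s=0$, by \eqref{eq:eom}, the symbol of $u_t$ is the exponential of $t$ times a $2\times2$ matrix with square $-\Omega(k)$. Its norm is at most $C(1+|t|)\exp(|t|\,|\im\sqrt{\Omega(k)}|)$.

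Fix $w_3\in(w_2,1)$. Shifting the contour, once to $|\im k|=\mu_1$ and once by a small amount, gives
\[
 \sum_n|u_t(m,n)|\,\e^{\mu|n-m|}\leq C\e^{w_3|t|},\qquad\sum_n|u_t(m,n)|\leq C\e^{(1-w_3)|t|},
\]
with room to spare in both exponents. The perturbation adds an on-site term of size $O(\epsilon)$ to the generator of $u_t$. By the Dyson series, both bounds hold along the whole path if $\epsilon$ is small.

For $|n-n'|<N$, the spin operator $\gamma_n\gamma_{n'}$ is supported on the arc between $n$ and $n'$. Let $A$ be $\sigma_j^z$ or a term of $H(s)$ whose support contains $j$, and let $B\in\caA_Y$. In the expansion of $\tau_t(A)$, only terms with $|n-j|\geq d(j,Y)$ or $|n'-j|\geq d(j,Y)$ can fail to commute with $B$. Therefore
\begin{equation}\label{eq:LRsite}
 \norm{[\tau_t(A),B]}\leq C\norm B\,\e^{|t|-\mu d(j,Y)}.
\end{equation}
The unitary $\Gamma_t:=\tau_t(\sigma_j^x)\sigma_j^x$ solves $\dot\Gamma_t=-i\tau_t(\Delta)\Gamma_t$, where $\Delta:=\sigma_j^xH(s)\sigma_j^x-H(s)$ is a bounded combination of such operators $A$. Integrating \eqref{eq:LRsite} extends it to $A=\sigma_j^x$, and hence to the unit ball of $\caA_{\{j\}}$. For general $A\in\caA_X$,
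\[
 \norm{[\tau_t(A),B]}\leq2\norm A\sum_{j\in X}\norm{(1-\bbE_{\Lambda\setminus\{j\}})\tau_{-t}(B)},
\]
which gives \eqref{eq:LR} with $\mu v=1$.

\emph{The obstruction.} Put $\kappa:=\vartheta\mu$, and suppose that $\norm{G_N}_{\kappa,\{0\}}$ is bounded. Replacing $G=G_N$ by $\frac12(G+\caP G\caP)$, we may assume that $G$ commutes with $\caP$. Then $\bbE_{[-l,l]}G$ commutes with $\gamma_n$ for every site $n$ with $|n|>l$. Hence $\norm{[G,\gamma_n]}\leq C\e^{-\kappa|n|}$.

Let $\psi$ be the vacuum of $H_+$. For an operator $A$, define a bilinear form on the span of the $\gamma_n$ by
\[
 \caB_A(\gamma,\gamma'):=\bigl\langle\psi,\{[A,\gamma],\gamma'\}\psi\bigr\rangle .
\]
It is antisymmetric, because $\{\gamma,\gamma'\}$ is a scalar. Consequently
\begin{equation}\label{eq:Bdecay}
 |\caB_G(\gamma_n,\gamma_{n'})|\leq C\e^{-\kappa\max\{|n|,|n'|\}} .
\end{equation}
Since $c(k)\psi=0$, we have $\caB_A(c(p),c(q))=-\langle c(p)^*c(q)^*\psi,A\psi\rangle$. The vector $c(p)^*c(q)^*\psi$ lies in the range of $P^\perp$ and has energy $E_++\omega(p)+\omega(q)$. By \eqref{eq:transport}, $P^\perp(\caL(G)+\epsilon\sigma_0^z)\psi=0$. Using $[\sigma_0^z,c(p)]=2i\omega(p)b_0-2\alpha(p)a_0$, we obtain
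\begin{equation}\label{eq:formfactor}
 i\bigl(\omega(p)+\omega(q)\bigr)\,\caB_G\bigl(c(p),c(q)\bigr)=4\epsilon\bigl(\alpha(p)\omega(q)-\omega(p)\alpha(q)\bigr).
\end{equation}

By \eqref{eq:Bdecay}, the coefficients $\caB_G(\gamma_n,\gamma_{n'})$ converge along a subsequence $N\to\infty$, and their Fourier series converge uniformly. In the limit \eqref{eq:formfactor} holds for all real $p,q$. At $q=0$ it reads
\[
 \bigl(\omega(p)+\omega(0)\bigr)\bigl(\omega(p)F_1(p)+F_2(p)\bigr)=\alpha(p)\omega(0)-\omega(p)\alpha(0),
\]
where $F_1$ and $F_2$ are analytic for $|\im p|<\kappa$, again by \eqref{eq:Bdecay}.

By \eqref{eq:Omega}, $\Omega$ changes sign on the segment from $0$ to $i\kappa$, so it has a zero of odd order inside this strip. Continue the last identity along a loop from $p=0$ that encloses this zero and no other. Then $\omega(p)$ returns as $-\omega(0)$. The left side becomes $0$, while the right side becomes $2\alpha(0)\omega(0)\neq0$. This is a contradiction.
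\end{proof}

\end{document}
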